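\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\alphaS}{\alpha_{\mathrm{S}}}
\newcommand{\mEL}{m_{\mathrm{e}}}
\newcommand{\mPR}{m_{\mathrm{p}}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\arccot}{arccot}

\title{A short proof of the classification of the discrete Dirac spectrum of general-relativistic hydrogenic ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A test electron with anomalous magnetic moment has infinitely many bound states in the Reissner--Weyl--Nordstr\"om spacetime of a point nucleus. Kapengut, Kiessling, Ling, and Tahvildar-Zadeh classified these states by a winding number, for atomic numbers $Z\leq 45$. Their proof combines the theory of degenerate equilibria of planar flows with a computer-checked polynomial inequality. We prove their theorem in full by elementary comparison arguments for one scalar differential equation. The main estimates come from two explicit barriers, each verified in a few lines. The same proof covers all $Z\leq 132$, and thus every known element.
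\end{abstract}

\section{Introduction}

The bound states of a hydrogenic ion in Dirac's special-relativistic theory are labeled by a spin-orbit number $k\neq0$ and a radial number $N$. The latter starts at $0$ when $k$ is negative and at $1$ when $k$ is positive. Gravity between nucleus and electron is so feeble that one expects this scheme to survive in general relativity. The expectation needs proof, since the Reissner--Weyl--Nordstr\"om (RWN) spacetime of a point nucleus has a naked singularity. Indeed, Cohen and Powers \cite{CP} found that the Dirac Hamiltonian on this spacetime fails to be essentially self-adjoint. Belgiorno, Martellini, and Baldicchi \cite{BMB} then showed that the electron's anomalous magnetic moment repairs the defect, and that the resulting operator has infinitely many eigenvalues in the gap of its essential spectrum.

The labeling was established for $Z\leq45$ by Kapengut, Kiessling, Ling, and Tahvildar-Zadeh \cite{KKLT}. They view the equation for the Pr\"ufer angle as a flow on a compact cylinder. Bound states become orbits joining two distinguished equilibria, and $N$ becomes a winding number. Their proof, the only one we know of, rests on the theory of such flows developed in \cite{KT,KLT}, on the Poincar\'e--Bendixson theorem, and on the classification of semi-hyperbolic and nilpotent equilibria. For positive $k$ it also needs two piecewise linear barriers. One of them is verified by a computer application of Sturm's theorem to a polynomial of degree eight.

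Pr\"ufer angles have a long history in the spectral theory of Dirac systems; see Weidmann \cite{W}. For the Coulomb problem with anomalous magnetic moment in Minkowski spacetime, Kalf and Schmidt \cite{KS} used Pr\"ufer and Riccati equations to study the limit of vanishing moment. Schmidt \cite{S} found explicit solutions of the model equation that governs this limit. Capietto, Dambrosio, and Papini \cite{CDP} built a general theory of rotation numbers for singular Dirac systems on Levinson's asymptotic theorem, and obtained eigenvalues from oscillation at the edge of the gap. Most recently, the preprint \cite{Pair} combined horizontal barriers, the ordering of Pr\"ufer angles, and two-sided shooting in the coupling constant to study zero-energy level crossings, again in Minkowski spacetime.

\subsection{Informal statement of the result}

We give a short, self-contained proof of the main theorem of \cite{KKLT}, under weaker hypotheses. For each $k$, every winding number allowed by the special-relativistic scheme occurs at exactly one energy. These energies are non-negative and increase with the winding number, and no other winding number occurs at non-negative energy. The precise statement is Theorem~\ref{thm:main}.

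There are three simplifications.
\begin{enumerate}
\item For $k\geq1$, each of the two piecewise linear barriers is replaced by one curve, which is rational in a Riccati variable. Sign checks that one can do by hand then cover all $k\geq 1$ at once.
\item Large winding numbers come from the divergence of $\int^\infty dr/r$. No nilpotent equilibrium has to be analyzed.
\item We shoot from the origin only. We need neither a stable manifold at infinity nor the fact that every orbit has a limit there.
\end{enumerate}

The strategy of barriers, the two constant barriers $\pi$ and $-\pi/2$, and the uniqueness argument are those of \cite{KKLT}. Shooting with two open sets is a classical device, and so is the use of oscillation at the edge of the gap. Our lower barrier for $k\geq1$ is, up to a constant factor in the Riccati variable, Schmidt's first explicit solution \cite[Cor.~3, $j=1$]{S}. What we add is the observation that this curve is a global barrier for the full RWN equation, the matching upper barrier, and the resulting short proof. No result of the papers above is used in that proof.

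\subsection{Outline of the paper}

Sections \ref{sec:ham}--\ref{sec:cyl} introduce the parameters, the Pr\"ufer equation, and the terminology of \cite{KKLT}. Section~\ref{sec:proof} contains the entire proof and ends with the theorem. Section~\ref{sec:sum} concludes.

\section{The radial Dirac equation in the RWN spacetime of a point nucleus}

\subsection{The reduced Hamiltonian and its parameters}\label{sec:ham}

We measure lengths in units of $\hbar/\mEL c$ and energies in units of $\mEL c^2$. Let $\alphaS\approx1/137.036$ be the fine structure constant and let $\mc G:=G\mEL^2/e^2$, so that $\sqrt{\mc G}\approx4.9\cdot10^{-22}$. For a nucleus of charge $Ze$ and mass $A\mPR$, and an electron whose anomalous moment has a magnitude of $a$ Bohr magnetons, set
\[
z:=Z\alphaS,\qquad Z_*:=\sqrt{\mc G}\,z,\qquad A_*:=\mc G\alphaS\frac{\mPR}{\mEL}A,\qquad \lambda:=\tfrac12az .
\]
We treat these as real parameters; our $z$ is $-\gamma$ in \cite{KKLT}. With
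\[
f(r):=\sqrt{1-\frac{2A_*}{r}+\frac{Z_*^2}{r^2}},\qquad W(r):=\frac kr-\frac{\lambda}{r^2},\qquad k\in\mathbb Z\setminus\{0\},
\]
the reduced Hamiltonian on $L^2\big((0,\infty),f^{-2}dr\big)^2$ is
\[
K_k=\begin{pmatrix} f-z/r & -f^2\partial_r+fW\\ f^2\partial_r+fW & -f-z/r\end{pmatrix}.
\]
It is essentially self-adjoint when $\lambda\geq\frac32Z_*$, and its essential spectrum is then the complement of $(-1,1)$, see \cite{BMB}.

The main theorem of \cite{KKLT} assumes
\begin{equation}\label{eq:K}
\tfrac12\alphaS\sqrt{\mc G}<Z_*<\tfrac1{3.03}\sqrt{\mc G},\qquad 0\leq A_*<\tfrac1{10}Z_*,\qquad \tfrac32Z_*\leq\lambda<\tfrac1{2\pi}\alphaS .
\end{equation}
Throughout this paper we assume only that $Z_*>0$ and
\begin{equation}\label{eq:H}
2\lambda+3Z_*\leq z\leq0.97,\qquad 0\leq A_*\leq\tfrac1{10}Z_*,\qquad 0<\lambda\leq0.005 .
\end{equation}
Condition \eqref{eq:K} implies \eqref{eq:H}. Indeed, it gives $\frac12\alphaS<z<\frac1{3.03}$ and $\lambda<\frac1{2\pi}\alphaS<0.002$, hence also $\lambda<z/\pi$ and $2\lambda+3Z_*<\big(\frac2\pi+3\sqrt{\mc G}\big)z<z$.

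Since $f^2$ lies between $(1-Z_*/r)^2$ and $(1+Z_*/r)^2$, and since
$f^2=1-A_*^2/Z_*^2+(Z_*/r-A_*/Z_*)^2\geq0.99$, we have
\begin{equation}\label{eq:f}
1-\frac{Z_*}r\leq f\leq1+\frac{Z_*}r\qquad\text{and}\qquad f\geq0.99 .
\end{equation}

\subsection{The Pr\"ufer transformation}

Write a nontrivial real solution of $K_k(u,v)^T=\e(u,v)^T$ in the form $u=R\cos\frac\Omega2$, $v=R\sin\frac\Omega2$, with $\Omega$ continuous. Then
\begin{equation}\label{eq:P}
\Omega'=F_\e(r,\Omega):=\frac2f\big(\cos\Omega+W\sin\Omega-V_\e\big),\qquad V_\e(r):=\frac{\e r+z}{rf}.
\end{equation}
We study \eqref{eq:P} for $\e\in[-1,1]$. The function $F_\e$ is smooth, $2\pi$-periodic in $\Omega$, and decreasing in $\e$. By the periodicity, all solutions exist on $(0,\infty)$.

As $r\to0$ we have $rf\to Z_*$ and $r^2W\to-\lambda$, while $V_\e$ stays bounded. Therefore, uniformly in $\Omega$ and $\e$,
\begin{equation}\label{eq:zero}
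rF_\e\to-\frac{2\lambda}{Z_*}\sin\Omega\quad\text{and}\quad r\,\partial_\Omega F_\e\to-\frac{2\lambda}{Z_*}\cos\Omega\qquad\text{as }r\to0.
\end{equation}
Also uniformly in $\Omega$ and $\e$,
\begin{equation}\label{eq:inf}
F_\e\to2(\cos\Omega-\e)\qquad\text{as }r\to\infty .
\end{equation}

\subsection{Saddles connectors on the compact cylinder}\label{sec:cyl}

In \cite{KKLT}, the variable $\eta=r/(1+r)$ and the time $\tau=r+\log r$ turn \eqref{eq:P} into a flow on the cylinder $[0,1]\times\mathbb S^1$. The interior orbits of this flow are the graphs of the solutions of \eqref{eq:P}. The unstable manifold $\mc W^-_\e$ is the interior orbit that leaves the saddle $S^-=(0,0)$. Its lift to the universal cover is thus the graph of the solution $\Omega_\e$ with
\[
\Omega_\e(0+)=0,
\]
whose existence and uniqueness we prove in Lemma~\ref{lem:unst}. For $\e\in(-1,1)$, the orbit $\mc W^-_\e$ is called a \emph{saddles connector} if it ends at $S^+_\e=(1,-\arccos\e)$. By definition, it is a saddles connector with \emph{winding number} $N\in\mathbb Z$ exactly when
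\begin{equation}\label{eq:conn}
\lim_{r\to\infty}\Omega_\e(r)=-2\pi N-\arccos\e .
\end{equation}
From now on we work only with \eqref{eq:P} and \eqref{eq:conn}.

\begin{rem}\label{rem:dict}
For $\lambda\geq\frac32Z_*$, saddles connectors correspond to the eigenfunctions of $K_k$ with eigenvalue in $(-1,1)$, see \cite[\S\S2.4--2.5]{KKLT}. This gives the theorem its physical meaning, but plays no part in its statement or proof.
\end{rem}

\subsection{Proof of the main result}\label{sec:proof}

A $C^1$ function $\phi$ is a \emph{subsolution} if $\phi'\leq F_\e(r,\phi)$, and a \emph{supersolution} if $\phi'\geq F_\e(r,\phi)$. We use two textbook facts about scalar equations with a smooth right-hand side \cite{Walter}. First, solutions depend continuously on initial values and parameters, locally uniformly in $r$. Second,
\begin{equation}\label{eq:order}
\text{if a subsolution is $\leq$ a supersolution at $r_0$, it remains so for $r\geq r_0$.}
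\end{equation}
The first lemma extends \eqref{eq:order} to the singular point $r_0=0$.

\begin{lem}\label{lem:comp}
Let $\phi$ be a subsolution and $\psi$ a supersolution on $(0,\infty)$, for the same $\e$, with limits $\phi(0+)\leq0\leq\psi(0+)$. Then $\phi\leq\psi$.
\end{lem}

\begin{proof}
Suppose $\phi(r_0)>\psi(r_0)$. By \eqref{eq:order}, $\phi>\psi$ on $(0,r_0]$, which forces $\phi(0+)=\psi(0+)=0$. By \eqref{eq:zero}, $F_\e(r,\cdot)$ is decreasing on $[-1,1]$ for small $r$. So for small $r$ we have $(\phi-\psi)'\leq F_\e(r,\phi)-F_\e(r,\psi)\leq0$. But a positive non-increasing function cannot tend to $0$ as $r\searrow0$.
\end{proof}

\begin{lem}\label{lem:unst}
For each $\e\in[-1,1]$, equation \eqref{eq:P} has exactly one solution $\Omega_\e$ with $\Omega_\e(0+)=0$. For each $r>0$, the map $\e\mapsto\Omega_\e(r)$ is non-increasing and continuous.
\end{lem}

\begin{proof}
Uniqueness and monotonicity follow from Lemma~\ref{lem:comp}, because $F_\e$ decreases in $\e$.

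By \eqref{eq:zero}, for each $c\in(0,\pi)$ there is an $r_c>0$, independent of $\e$, such that $F_\e(r,c)<0<F_\e(r,-c)$ for $r\leq r_c$. Hence the solution that vanishes at $r=1/n$ stays in $[-c,c]$ on $[1/n,r_c]$. The values of these solutions at one radius $r_c$ are bounded, so a subsequence converges to a solution $\Omega_\e$. It satisfies
\begin{equation}\label{eq:trap}
|\Omega_\e|\leq c\quad\text{on }(0,r_c],\qquad\text{for every }c\in(0,\pi).
\end{equation}
In particular $\Omega_\e(0+)=0$.

If $\e_n\to\e$, then by \eqref{eq:trap} every subsequence of $(\Omega_{\e_n})$ has a further subsequence converging to a solution for the parameter $\e$. This limit obeys \eqref{eq:trap} too, so it equals $\Omega_\e$. This proves continuity.
\end{proof}

Next come the barriers. We take $\arccot$ with values in $(0,\pi)$.

\begin{prop}\label{prop:bar}\leavevmode
\begin{enumerate}
\item[\rm(a)] For all $k$ and all $\e\in[-1,1]$, every odd multiple of $\pi$ is a supersolution, and $\Omega_\e\leq\pi$.
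\item[\rm(b)] If $k\leq-1$, then $\Omega_0\geq-\frac\pi2$.
\item[\rm(c)] If $k\geq1$, then $\Omega_0\geq-2\arccot\big(\frac br-1\big)>-\frac{3\pi}2$, where $b:=\frac{2\lambda}{2k-1}$.
\item[\rm(d)] If $k\geq1$, then $\Omega_0\leq-2\arctan\frac{r^2}{r+Z_*}$. In particular, $\limsup_{r\to\infty}\Omega_0\leq-\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
The curves in (c) and (d) tend to $0$ as $r\to0$. So by Lemma~\ref{lem:comp} it suffices in all four cases to check a differential inequality.

(a) By \eqref{eq:f}, $-\frac12f^2F_\e(r,\pi)=f+\e+z/r\geq(z-Z_*)/r>0$.

(b) Since $z<f$, we have $\frac12fF_0\big(r,-\frac\pi2\big)=\frac{|k|}r+\frac\lambda{r^2}-\frac z{rf}>0$.

For (c) and (d), let $\phi=-2\arccot x$ with $x=x(r)$. Then $\cos\phi=\frac{x^2-1}{1+x^2}$, $\sin\phi=\frac{-2x}{1+x^2}$, and $\phi'=\frac{2x'}{1+x^2}$. So $F_\e(r,\phi)-\phi'$ has the sign of
\begin{equation}\label{eq:D}
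D_\e:=x^2-1-2Wx-V_\e(1+x^2)-fx' .
\end{equation}

(c) Take $x=b/r-1>-1$. Then
\[
r(x^2-1)=b(x-1),\qquad 2rW=1-(2k-1)x,\qquad -rx'=1+x,
\]
and substitution gives
\[
rD_0=(2k-2)x^2+\Big(1-\frac zf\Big)(1+x^2)-(1-f)(1+x)-b(1-x).
\]
By \eqref{eq:H} and \eqref{eq:f}, we have $1-z/f\geq0.02$, $1-f\leq0.01$, and $0<b\leq0.01$. Since $(1+x)+|1-x|=2\max\{1,x\}$, it follows that
\[
rD_0\geq0.02\,\big(1+x^2-\max\{1,x\}\big)\geq0 .
\]
Thus $\phi$ is a subsolution.

(d) For $x=1/y$ with $y>0$ we have $\phi=-2\arctan y$, and \eqref{eq:D} becomes
\begin{equation}\label{eq:Dy}
y^2D_\e=1+fy'-V_\e-2Wy-(1+V_\e)y^2 .
\end{equation}
Take $y=r^2/s$ with $s:=r+Z_*$. Since $rf\leq s$ and $k\geq1$,
\begin{equation}\label{eq:three}
fy'=\frac{rf\,(r+2Z_*)}{s^2}\leq\frac{r+2Z_*}s,\qquad V_0\geq\frac zs,\qquad Wy\geq\frac{r-\lambda}s .
\end{equation}
Dropping the last term of \eqref{eq:Dy}, which is negative, we get
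\[
sy^2D_0\leq(r+Z_*)+(r+2Z_*)-z-2(r-\lambda)=2\lambda+3Z_*-z\leq0 .
\]
Thus $\phi$ is a supersolution.
\end{proof}

A lower bound at $\e=0$ is all that is needed to produce a saddles connector.

\begin{prop}\label{prop:shoot}
Let $N$ be an integer such that $\Omega_0\geq-2\pi N-\frac\pi2$ on $(0,\infty)$. Then \eqref{eq:conn} holds for some $\e\in[0,1)$.
\end{prop}

\begin{proof}
Put $\theta(\e):=-2\pi N-\arccos\e$, and define two subsets of $(-1,1)$ by
\[
U:=\Big\{\e:\limsup_{r\to\infty}\Omega_\e(r)>\theta(\e)\Big\},\qquad
L:=\Big\{\e:\liminf_{r\to\infty}\Omega_\e(r)<\theta(\e)\Big\}.
\]
Then \eqref{eq:conn} holds exactly when $\e\notin U\cup L$. By hypothesis, $0\notin L$.

\emph{The sets $U$ and $L$ are open and disjoint.} Let $\bar\e\in U$. The cosine is strictly increasing near $\theta(\bar\e)$, where it equals $\bar\e$. So we can choose $c$ with $\theta(\bar\e)<c<\limsup\Omega_{\bar\e}$ and $\cos c>\bar\e$. By \eqref{eq:inf}, there are a radius $r_0$ and a neighborhood $I$ of $\bar\e$ such that $F_\e(r,c)>0$ for $r\geq r_0$ and $\e\in I$. Increase $r_0$ so that $\Omega_{\bar\e}(r_0)>c$. Using Lemma~\ref{lem:unst}, shrink $I$ so that $\Omega_\e(r_0)>c>\theta(\e)$ for $\e\in I$. For these $\e$, \eqref{eq:order} gives $\Omega_\e\geq c$ on $[r_0,\infty)$. Hence $I\subset U\setminus L$. The same argument with the inequalities reversed shows that $L$ is open.

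\emph{The set $L$ meets $[0,1)$.} We have $\cos\Omega+W\sin\Omega\leq\sqrt{1+W^2}\leq1+\frac12W^2$, and $V_1\geq(r+z)/(r+Z_*)$ by \eqref{eq:f}. Therefore
\[
f\,\Omega_1'\leq W^2-\frac{2(z-Z_*)}{r+Z_*}.
\]
As $r\to\infty$ we have $W^2=O(r^{-2})$ and $f\to1$. So $\Omega_1'\leq-(z-Z_*)/r$ for large $r$, and $\Omega_1\to-\infty$. Choose $r_0$ with $\Omega_1(r_0)<-(2N+1)\pi$. By continuity, $\Omega_\e(r_0)<-(2N+1)\pi$ for all $\e<1$ close to $1$. Proposition~\ref{prop:bar}(a) and \eqref{eq:order} then give $\Omega_\e\leq-(2N+1)\pi<\theta(\e)$ on $[r_0,\infty)$, so $\e\in L$.

The interval $[0,1)$ is therefore contained neither in $U$ nor in $L$. Being connected, it is not covered by $U\cup L$.
\end{proof}

We can now state and prove the theorem.

\begin{thm}\label{thm:main}
Assume \eqref{eq:H}, which holds in particular under the hypotheses \eqref{eq:K} of \cite{KKLT}.
\begin{itemize}
\item Let $k\leq-1$. For every integer $N\geq0$ there is exactly one $\e_N\in(-1,1)$ for which $\mc W^-_{\e_N}$ is a saddles connector with winding number $N$. These values satisfy $0\leq\e_0<\e_1<\dotsb$. No $\e\in(-1,1)$ gives a saddles connector with winding number $\leq-1$.
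\item Let $k\geq1$. For every integer $N\geq1$ there is exactly one $\e_N'\in(-1,1)$ for which $\mc W^-_{\e_N'}$ is a saddles connector with winding number $N$. These values satisfy $0\leq\e_1'<\e_2'<\dotsb$. No $\e\in[0,1)$ gives a saddles connector with winding number $\leq0$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Existence.} By Proposition~\ref{prop:bar}(b) and (c), Proposition~\ref{prop:shoot} applies to every $N\geq0$ if $k\leq-1$, and to every $N\geq1$ if $k\geq1$. It yields a saddles connector with $\e\in[0,1)$.

\emph{Uniqueness and ordering.} Suppose $\e<\tilde\e$ give saddles connectors with winding numbers $N$ and $\tilde N$. Letting $r\to\infty$ in $\Omega_\e\geq\Omega_{\tilde\e}$, we find
\[
2\pi(\tilde N-N)\geq\arccos\e-\arccos\tilde\e>0 .
\]
So the winding number of a saddles connector strictly increases with $\e$.

\emph{Non-existence.} If $N\leq-1$, the limit in \eqref{eq:conn} exceeds $\pi$, contrary to Proposition~\ref{prop:bar}(a). If $N\leq0$, it exceeds $-\pi$. For $k\geq1$ and $\e\geq0$ this contradicts Proposition~\ref{prop:bar}(d), because $\Omega_\e\leq\Omega_0$.
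\end{proof}

\begin{rem}
For $a=\frac1{2\pi}\alphaS$ we have $\lambda\approx0.00058\,z$, and $A_*/Z_*\approx9\cdot10^{-19}A/Z$. So \eqref{eq:H} holds for $1\leq Z\leq132$ and all realistic mass numbers.
\end{rem}

\begin{rem}
For these physical parameters one even has $z\geq6\lambda+9Z_*$. Under this extra condition, the last assertion of the theorem extends to all $\e\in(-1,1)$. To see this, take $\e=-1$ and $y=3r^2/s$ in \eqref{eq:Dy}. We have $1+V_{-1}>0$ by the proof of Proposition~\ref{prop:bar}(a), and $V_{-1}=V_0-1/f\geq z/s-2$. Multiplying the first and third estimates in \eqref{eq:three} by $3$, we get
\[
sy^2D_{-1}\leq3s+3(r+2Z_*)-z-6(r-\lambda)=6\lambda+9Z_*-z\leq0 .
\]
Hence $\Omega_\e\leq\Omega_{-1}\leq-2\arctan y$, and the right side tends to $-\pi$. In this case the theorem lists all saddles connectors in the gap. By Remark~\ref{rem:dict}, it then lists the whole discrete spectrum.
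\end{rem}

\section{Summary and Outlook}\label{sec:sum}

\subsection{Summary}

The classification of \cite{KKLT} follows from a comparison principle at $r=0$, four explicit barriers, and the connectedness of an interval. Apart from smoothness, the metric enters only through the bounds \eqref{eq:f} and the limit $rf\to Z_*$ at the origin. With the principal quantum number $n:=N+|k|$, the usual labels of the hydrogenic orbitals carry over to the RWN problem for every known element.

\subsection{Outlook}

The constant $0.97$ in \eqref{eq:H} was chosen to keep the arithmetic simple. Our lower barriers do need $z<1$ in an essential way. For Minkowski spacetime, levels are known to reach zero energy at larger couplings \cite{Pair}, and it would be interesting to locate the corresponding couplings in the RWN problem. The conjecture of \cite{KKLT} that the eigenvalues converge to their special-relativistic counterparts as $\mc G\to0$ is not addressed here.

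\end{document}
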